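\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\up}[2]{\lceil #1\rceil_{#2}}
\newcommand{\proof}{\noindent{\em Proof: }}
\newcommand{\qed}{\hspace{\fill}$\square$}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{case}{Case}
\newenvironment{remark}{\noindent\refstepcounter{theorem}{\bf Remark \arabic{theorem}} }{}

\title{How close are $p^m$th powers near a given element of the
Nottingham group?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
\noindent
Fix an element $f$ of the Nottingham group over a field of
characteristic $p$.  For all $m,n\ge1$ we compute the smallest depth of
$g^{p^m}f^{-p^m}$ when $gf^{-1}$ has depth at least $n$.  The answer is
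an explicit function of the first $m+1$ ramification numbers of $f$.
Earlier work found its minimum over all $f$ of a given depth.  As a
consequence we learn exactly how many coefficients of $f$ are needed to
determine its ramification numbers.
\end{abstract}

Throughout, $F$ is a field of characteristic $p>0$ and $\N=\N(F)$ is the
Nottingham group, which consists of the series
$x+a_1x^2+a_2x^3+\cdots\in F[[x]]$ under composition.  Powers of elements
of $\N$ are always iterates.  Write $v$ for the $x$-adic valuation on
$F((x))$.  The depth of $f\in\N$ is $D(f)=v(f(x)-x)-1$, and the elements
of depth at least $n$ form a normal subgroup $\N_n$.  We study the number
\begin{equation}
\Delta_m(f,n)=\min\{D(g^{p^m}f^{-p^m}):g\in\N_nf\}.
\end{equation}
Other exponents give nothing new, since $D(g^lf^{-l})=D(gf^{-1})$ when
$p\nmid l$.

Suppose $k=D(f)\le n$, and write $k_0=k\bmod p$.  Keating
\cite[Th.\,1, Cor.\,2]{kea} proved that
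\begin{equation} \label{old}
\Delta_m(f,n)\ge n+(p^m-1)k+\frac{p^m-p}{p-1}k_0+e(k,n).
\end{equation}
Here $e(k,n)=\min\{k_0,(2k-n)\bmod p\}$ if $p\nmid k$.  If $p\mid k$ then
$e(k,n)$ is 1 when $p\mid n$ and $n>k$, and is 0 otherwise.  Keating
showed that for $m=1$ some $f$ of depth $k$ attains this bound, and asked
about larger $m$.  Aslan and Heged\H{u}s \cite{ah} answered the question:
the bound is sharp, apart from a few exceptional cases (see also
\cite{aslan}).  These results concern the worst $f$ of a given depth, and
for other $f$ the bound can be far from the truth.  We will determine
$\Delta_m(f,n)$ for every $f$.

The ramification numbers of $f$ are $i_j=i_j(f)=D(f^{p^j})$.  Set
$\delta_0=0$, $u_{-1}=0$, and
\begin{equation} \label{defs}
\delta_{j+1}=p\delta_j+(p-1)i_j,\qquad
u_j=\frac{i_j+\delta_j}{p^j},\qquad b_j=i_j-\delta_j,
\end{equation}
with $u_j=b_j=\infty$ if $i_j=\infty$.  Thus $u_0=i_0$ and
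$i_{j+1}-i_j=p^{j+1}(u_{j+1}-u_j)$, so the $u_j$ are the upper
ramification numbers of $f$.  They are integers, because
$i_{j+1}\equiv i_j\pmod{p^{j+1}}$ by Sen's theorem \cite{sen}.  Let
$\up{a}{j}$ denote the least multiple of $p^j$ which is $\ge a$.

\begin{theorem} \label{main}
Let $f\in\N(F)$ and $m,n\ge1$. \smallskip

\noindent
(a) Suppose $n>b_j$ for all $j\le m$.  Then $\Delta_m(f,n)=i_m+r(n)$,
where
\begin{equation} \label{rdef}
r(n)=\min_{0\le j\le m}\up{n-b_j}{j},
\end{equation}
except that $r(n)=\up{n-b_j}{j}+p^j$ if there is a (necessarily unique)
$j<m$ such that $p\mid u_j$, $u_j>pu_{j-1}$, and
$p^{j+1}\mid\up{n-b_j}{j}$. \smallskip

\noindent
(b) Suppose $n\le b_j$ for some $j\le m$, and take the least such $j$.
Then $i_m(g)$ is not constant for $g\in\N_nf$, and its minimum is
$\Delta_m(f,n)$.  Set
\begin{equation}
u^*=\left\lceil\frac{n+2\delta_j}{p^j}\right\rceil,\qquad
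e^*=\min\left\{u^*-u_{j-1},\,
\left\lceil\frac{p-1}{p}\,u^*\right\rceil\right\}.
\end{equation}
Except in the cases listed in (c) we have
\begin{equation} \label{nonlin}
\Delta_m(f,n)=p^ju^*-\delta_j+e^*\sum_{l=j+1}^mp^l.
\end{equation}
(c) In the situation of (b), let $F=\F_2$.  If $n\ge3$ and $u^*=2u_{j-1}$
then (\ref{nonlin}) holds with $e^*+1$ in place of $e^*$.  If $n=2$ and
$i_0=1$ then $\Delta_2(f,2)=11$, and $\Delta_m(f,2)=2^{m+2}-3$ for
$m\ge3$.  If $n=1$ then $\Delta_m(f,1)=2^{m+1}$ for $m\ge2$.
\end{theorem}

Nordqvist and Rivera-Letelier \cite{nrl} and Nordqvist \cite{nor} showed
how to recognize certain small ramification sequences from the first
coefficients of $f$.  The following corollary says how many coefficients
are needed for an arbitrary sequence.

\begin{cor} \label{determ}
We have $i_m(g)=i_m(f)$ for all $g\equiv f\pmod{x^{n+1}}$ if and only if
$n>\max\{b_0,\dots,b_m\}$.
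\end{cor}

\proof This is clear for $m=0$.  For $m\ge1$, Theorem~\ref{main}(a) gives
$\Delta_m(f,n)>i_m$ when the inequality holds, and Theorem~\ref{main}(b)
applies when it fails. \qed \medskip

\begin{remark}
Theorem~\ref{main} contains the earlier results on (\ref{old}).  By part
(b) with $j=0$, the least value of $i_l$ on $\N_k$ is
$p^lk+\frac{p^l-1}{p-1}k_0$, unless $F=\F_2$, $k=1$, and $l\ge2$.  Suppose
$f$ has these ramification numbers for $l\le m$.  Then $b_0=k$, and
$b_1=k+k_0$ is the largest $b_l$.  For $p\nmid k$ and $n>k+k_0$ we get
\[
r(n)=\min\{n-k,\up{n-k-k_0}{1}\}=n-k-k_0+e(k,n).
\]
The last expression also equals $r(n)$ when $p\mid k$ and $n>k$.  For
$k\le n\le k+k_0$ part (b) gives $\Delta_m(f,n)=i_m$.  So (\ref{old}) is
an equality for every such $f$.  The generic series of depth $k$ is one of
these, and specializing it gives Keating's inequality over any ring of
characteristic $p$.

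Other elements behave differently.  If $f$ has order $p$ then
$\Delta_m(f,n)$ grows like $p^{m-1}n$ as $n\to\infty$.  If $p=2$ and
$f(x)=(1+x)^3-1$ then $(i_j)=(1,7,15,31,\dots)$.  For $m\ge2$ and $n>6$
the number $\Delta_m(f,n)$ is then the least integer $\ge2^{m+2}+n-7$
which is congruent to 1 modulo 4, while (\ref{old}) gives about
$2^{m+1}+n$. \qed
\end{remark} \medskip

To prove Theorem~\ref{main} we place $f$ and $g$ in a family $g_s$ and
expand $g_s^{p^m}$ in powers of $s$.  The linear term is essentially a
trace, and we compute its valuation exactly.  The other terms are bounded
by giving $s$ a nonzero valuation and applying the known restrictions on
ramification sequences.

We begin with some reductions.  Since $D(gh^{-1})=v(g(x)-h(x))-1$, the
number $\Delta_m(f,n)$ is the minimum of $D(g^{p^m}h^{-p^m})$ over all
pairs $g,h\in\N_nf$.  Each coefficient of an iterate of $f$ involves only
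finitely many coefficients of $f$.  Hence neither side of any formula in
Theorem~\ref{main} changes if we replace $f$ by a sufficiently close
polynomial of degree at least 2.  Such a polynomial has infinite order.
We therefore assume that $f$ has infinite order, and whenever it is
convenient we take $f$ and the other elements under discussion to be
polynomials.  We write
\[
f^{p^j}(x)=x+\kappa_jx^{i_j+1}+\cdots,\qquad\kappa_j\ne0.
\]

The next lemma is the only place where a deep result is needed.  This way
of restricting ramification sequences goes back to Keating \cite{kea92}
and to Laubie and Sa\"{\i}ne \cite{ls}.

\begin{lemma} \label{ram}
For every element of $\N(F)$ with $i_{j+1}<\infty$ we have
\begin{equation} \label{U}
u_{j+1}-u_j\ge\min\left\{u_j-u_{j-1},\,\frac{p-1}{p}\,u_j\right\}.
\end{equation}
If $u_j<pu_{j-1}$ then $u_{j+1}-u_j=u_j-u_{j-1}$.
\end{lemma}

\proof Prescribing $i_0,\dots,i_{j+1}$ imposes finitely many equations
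and inequations over $\F_p$ on finitely many coefficients.  By the
Nullstellensatz we may assume that $F$ is finite, and we may take our
element to have infinite order.  By Wintenberger's theorem
(\cite[Th.\,1]{wzp} together with \cite[Cor.\,3.3.4]{wcn}), the $u_l$ are
then the upper ramification breaks of a totally ramified $\Z_p$-extension
of a local field with residue field $F$.  Let $e\le\infty$ be the
valuation of $p$ in this local field.  By \cite[p.\,280]{mar} (see also
\cite[\S2]{trunc}) we have $u_0\le pe/(p-1)$ and
\begin{alignat*}{2}
pu_l\le u_{l+1}&\le pe/(p-1)&\quad&\text{if $u_l\le e/(p-1)$,} \\
u_{l+1}&=u_l+e&&\text{if $u_l\ge e/(p-1)$.}
\end{alignat*}
If $u_{j-1}>e/(p-1)$ then $u_j=u_{j-1}+e<pu_{j-1}$ and $u_{j+1}=u_j+e$.
Otherwise $pu_{j-1}\le u_j\le pe/(p-1)$, and
$u_{j+1}\ge\min\{pu_j,u_j+e\}\ge u_j+\frac{p-1}{p}u_j$. \qed \medskip

The definitions (\ref{defs}) give the identities
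\begin{align}
b_{j+1}-b_j&=i_{j+1}-pi_j-(p-1)\delta_j
=p^j\bigl(pu_{j+1}-(2p-1)u_j\bigr), \label{bdiff} \\
b_j&=2i_j-p^ju_j=2i_{j-1}+p^j(u_j-2u_{j-1}), \label{bform}
\end{align}
where the last expression requires $j\ge1$.  By (\ref{bform}) and Sen's
theorem,
\begin{equation} \label{bcong}
b_j\equiv2i_l\equiv b_l\pmod{p^j}\quad\text{for all $l\ge j$.}
\end{equation}
The first term of the minimum in (\ref{U}) is the smaller one exactly when
$u_j<pu_{j-1}$.  So by Lemma~\ref{ram} and (\ref{bdiff}),
\begin{equation} \label{equiv}
b_{j+1}\ge b_j\iff u_j\ge pu_{j-1}.
\end{equation}
On the other hand, $b_{j+1}\le b_j$ implies $u_{j+1}<pu_j$.  Let
$J\le\infty$ be the least index with $b_{J+1}\le b_J$.  It follows that
\[
b_0<b_1<\dots<b_J\ge b_{J+1}>b_{J+2}>\cdots,
\]
that $u_j\ge pu_{j-1}$ for $j<J$, and that
\begin{equation} \label{stable}
u_j<pu_{j-1}\quad\text{and}\quad i_{j+1}-pi_j=i_{J+1}-pi_J
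\quad\text{for $j>J$.}
\end{equation}
If $b_{J+1}=b_J$ then $u_J\ge pu_{J-1}$ and $p\mid u_J$.  Set $B_{-1}=0$
and
\[
B_m=\max\{b_0,\dots,b_m\},\qquad\lambda_m=i_m-B_m.
\]
Then $\lambda_m=\delta_m$ for $m\le J$, and $\lambda_m=i_m-b_J$ for
$m\ge J$.

For $\epsilon\in x^{n+1}F[[x]]$ define $g_s(x)=f(x+s\epsilon(x))$, where
$s$ is a variable.  Every element of $\N_nf$ is $g_1$ for some $\epsilon$.
Write
\begin{equation}
g_s^{p^j}(x)=x+x\sum_{d\ge0}G_{jd}(x)s^d.
\end{equation}
For every $l\ge0$ the quotient $g_s^l(x)/x$ is a power series in $x$ and
$sx^n$.  Hence $v(G_{jd})\ge dn$.  For real $\gamma<n$ we may therefore
define
\begin{equation}
i_j(\gamma)=\min_{d\ge0}\,\bigl(v(G_{jd})-d\gamma\bigr).
\end{equation}
This is a continuous function of $\gamma$ with $0<i_j(\gamma)\le i_j$.
Define $u_j(\gamma)$ from the numbers $i_j(\gamma)$ by (\ref{defs}).

\begin{lemma} \label{polygon}
For each $\gamma<n$ the numbers $u_j(\gamma)$ satisfy the conclusions of
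Lemma~\ref{ram}.
\end{lemma}

\proof Fix $j$, a real number $0<\mu\le1$, and a power $Q$ of $p$ with
$Q\mu>i_{j+1}$.  The conclusions of Lemma~\ref{ram} are closed conditions
which are invariant under scaling.  So it is enough to treat the dense set
of $\gamma=aQ/M\le n-\mu$, with $a\in\Z$, $M\ge1$, and $p\nmid M$.

Let $\pi^M=x$ and extend $v$ to $F(s)((\pi))$, trivially on $F(s)$.  The
element $S=s\pi^{-aQ}$ satisfies $v(Sx^n)\ge\mu$.  We may thus substitute
$S$ for $s$ in $g_s^l(x)$; call the result $g_S^l(x)$.  Let $\tau$ be the
continuous $F(s)$-automorphism of $F(s)((\pi))$ such that
\[
\tau(\pi)=\pi\cdot(g_S(x)/x)^{1/M}.
\]
Then $\tau(x)=g_S(x)$ and $v(\tau(\pi)/\pi-1)\ge\mu$.  Since $Q$ is a
power of $p$ we get $v(\tau(S)/S-1)\ge Q\mu$.  By induction on $l$ it
follows that $\tau^l(x)/x$ and $g_S^l(x)/x$ differ by an element of
valuation at least $Q\mu$.

Since $s$ is transcendental over $F$, for $l\le j+1$ we have
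\[
v\Bigl(\sum_dG_{ld}S^d\Bigr)=i_l(\gamma)<Q\mu.
\]
Hence $\tau^{p^l}(x)/x-1$ has valuation $i_l(\gamma)$, and so does
$\tau^{p^l}(\pi)/\pi-1$, because $p\nmid M$.  Thus $\tau(\pi)$, viewed as
an element of $\N(F(s))$ in the variable $\pi$, has ramification numbers
$Mi_l(\gamma)$ for $l\le j+1$.  Now apply Lemma~\ref{ram}. \qed

\begin{prop} \label{rough}
For all $m,d\ge0$ we have
\[
v(G_{md})\ge\lambda_m+B_{m-1}+d(n-B_{m-1}).
\]
\end{prop}

\proof We use induction on $m$.  For $m=0$ the claim is
$v(G_{0d})\ge dn$.  Let $m\ge1$, choose $\beta>B_{m-1}$, and set
$\gamma=n-\beta$.  For $j<m$ and $d\ge1$ the inductive hypothesis gives
\[
v(G_{jd})-d\gamma\ge\lambda_j+B_{j-1}+d(\beta-B_{j-1})
\ge\lambda_j+\beta>i_j.
\]
Hence $i_j(\gamma)=i_j$ for $j<m$.

If $u_{m-1}<pu_{m-2}$ then Lemma~\ref{polygon} gives $i_m(\gamma)=i_m$.
In this case $B_m=B_{m-1}$, so $i_m=\lambda_m+B_{m-1}$.  If
$u_{m-1}\ge pu_{m-2}$ then Lemma~\ref{polygon} and (\ref{bdiff}) give
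$i_m(\gamma)\ge\delta_m+b_{m-1}$.  In this case $B_{m-1}=b_{m-1}$ and
$B_m=b_m$, so $\lambda_m=\delta_m$.  Either way
$i_m(\gamma)\ge\lambda_m+B_{m-1}$, and we let $\beta$ tend to $B_{m-1}$.
\qed \medskip

In particular, for $n>B_m$ we have
\begin{equation} \label{rough2}
v(G_{md})\ge i_m+d(n-B_m)\quad\text{for all $d\ge1$,}
\end{equation}
and $i_0,\dots,i_m,\kappa_0,\dots,\kappa_m$ are constant on $\N_nf$.

We now turn to the linear term $G_{m1}$.  Let $\sigma$ be the automorphism
$y\mapsto y\circ f$ of $F((x))$, and set
\[
T_m=1+\sigma+\dots+\sigma^{p^m-1}=(\sigma-1)^{p^m-1}.
\]
For $a\in\Z$ we have $(\sigma^{p^j}-1)x^a=a\kappa_jx^{a+i_j}+\cdots$.
Define nonzero constants by $\Lambda_0=1$ and
$\Lambda_{j+1}=-\kappa_j^{p-1}\Lambda_j^p$.

\begin{lemma} \label{trace}
For $a\in\Z$ we have $T_mx^a=\Lambda_m(a)x^{a+\lambda_m}+\cdots$, where
$\Lambda_m(a)\in F$ has the following properties. \smallskip

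\noindent
(a) If $m\le J$ then $\Lambda_m(a)=\Lambda_m$ for
$a\equiv i_m\pmod{p^m}$, and $\Lambda_m(a)=0$ for other $a$. \smallskip

\noindent
(b) If $m>J$ and $a\equiv i_m\pmod{p^J}$ then
$\Lambda_m(a)=\Lambda_J\kappa_m/\kappa_J$, unless $b_{J+1}=b_J$ and
$a\equiv i_m\pmod{p^{J+1}}$.  In that case
\begin{equation} \label{cancel}
\Lambda_m(a)=\Lambda_J\frac{\kappa_m}{\kappa_{J+1}}
\left(\frac{\kappa_{J+1}}{\kappa_J}-(\kappa_J\Lambda_J)^{p-1}\right).
\end{equation}
\end{lemma}

\proof If $p\mid i_0$ then
$(\sigma-1)^lx^a=(a\kappa_0)^lx^{a+li_0}+\cdots$.  Therefore
$i_j=p^ji_0$, $\kappa_j=\kappa_0^{p^j}$, $J=0$, and
$\Lambda_m(a)=(a\kappa_0)^{p^m-1}$ for $m\ge1$, which agrees with the
lemma.

Suppose $p\nmid i_0$.  Then $J\ge1$ and no $i_m$ is divisible by $p$.  We
may assume that $F$ is perfect.  The case $m=0$ is trivial, and we pass
from $m$ to $m+1$.  Set $\tau=\sigma^{p^m}$ and write
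\[
(\tau-1)^{p-1}x^a=w^p+z,
\]
where $w^p$ collects the terms whose exponents are divisible by $p$.  Then
\begin{equation} \label{split}
T_{m+1}x^a=(T_mw)^p+T_mz.
\end{equation}

The series $(\tau-1)^{p-1}x^a$ has valuation at least $a+(p-1)i_m$.  Its
coefficient in that degree is $\kappa_m^{p-1}\prod_{l=0}^{p-2}(a+li_m)$,
which is $-\kappa_m^{p-1}$ if $a\equiv i_m\pmod p$ and is 0 otherwise.
Set $A=(p-1)i_m+p\lambda_m$.  By the inductive hypothesis
$v((T_mw)^p)\ge a+A$.  The coefficient of $x^{a+A}$ in $(T_mw)^p$ is
\begin{equation} \label{first}
-\kappa_m^{p-1}\Lambda_m\Bigl(i_m+\frac{a-i_m}{p}\Bigr)^p
\end{equation}
if $a\equiv i_m\pmod p$, and is 0 otherwise.

No exponent in $z$ is divisible by $p$, so $v((\tau-1)z)=v(z)+i_m$.  We
also have
\begin{equation} \label{second}
(\tau-1)z=(\tau^p-1)x^a-((\tau-1)w)^p,
\end{equation}
and the last term has valuation at least $a+(2p-1)i_m$.  Setting
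$A'=\lambda_m+i_{m+1}-i_m$ we get
\[
v(T_mz)\ge a+\min\{A',\,A+(p-1)B_m\}.
\]
Now $A'-A=i_{m+1}-pi_m-(p-1)\lambda_m$.  By (\ref{bdiff}) this equals
$b_{m+1}-b_m$ if $m\le J$, and by (\ref{stable}) it is negative if $m>J$.

If $m<J$ then $\lambda_{m+1}=A<A'$.  Only the first term of (\ref{split})
contributes to $\Lambda_{m+1}(a)$, and (\ref{first}) gives (a).

If $m\ge J$ then $\lambda_{m+1}=A'\le A$, which proves the bound on the
valuation.  Furthermore,
\[
i_{m+1}\le pi_m+(p-1)\lambda_m<(2p-1)i_m.
\]
When $a\equiv i_m\pmod{p^J}$ we have $p\nmid a$, so (\ref{second}) gives
$z=(\kappa_{m+1}/\kappa_m)x^{a+i_{m+1}-i_m}+\cdots$.  The second term of
(\ref{split}) therefore contributes
\[
\frac{\kappa_{m+1}}{\kappa_m}\,\Lambda_m(a+i_{m+1}-i_m)
\]
to $\Lambda_{m+1}(a)$.  The first term contributes only if $m=J$ and
$b_{J+1}=b_J$.  By (a) and (\ref{first}) its contribution is then
$-\kappa_J^{p-1}\Lambda_J^p$ if $a\equiv i_J\pmod{p^{J+1}}$, and 0
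otherwise.  This proves (b). \qed \medskip

To relate $T_m$ to $G_{m1}$, set $q=p^m$ and $\rho(y)=\sigma(y)/f'$.  Then
$\rho^l(y)=\sigma^l(y)/(f^l)'$, and the chain rule gives
\begin{equation} \label{chain}
xG_{m1}=(f^q)'\cdot(1+\rho+\dots+\rho^{q-1})\epsilon.
\end{equation}
Choose $N\ge m$ with $i_N>2i_m$ and let $h=f^{p^N}(x)-x$.  Since $f$
commutes with $f^{p^N}$ we have
$\sigma(h)=f(x+h)-f(x)\equiv f'h\pmod{h^2}$.  It follows that
\begin{equation} \label{inter}
v\bigl(\rho^l(hy)-h\sigma^l(y)\bigr)>v(hy)+2i_m
\end{equation}
for all $l\ge0$ and nonzero $y\in F((x))$.  Suppose
$\epsilon=x^{n+1}+\cdots$.  Then $\epsilon=hy$ with $v(y)=n-i_N$, so
\begin{equation} \label{lead}
G_{m1}=\Lambda_m(a)x^{n+\lambda_m}+\cdots,\qquad a=n-i_N.
\end{equation}
By (\ref{bcong}), for $j\le m$ we have
\begin{equation} \label{dict}
a\equiv i_m\pmod{p^j}\iff n\equiv b_j\pmod{p^j}.
\end{equation}

These formulas can be used at any point of the family.  Indeed,
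$\partial g_s/\partial s=g_s'\epsilon_s$, where
$\epsilon_s=\epsilon/(1+s\epsilon')$ has the same leading term as
$\epsilon$.  Hence
\begin{equation} \label{move}
\text{$\partial g_s^q/\partial s$ is given by (\ref{chain}) with
$(g_s,\epsilon_s)$ in place of $(f,\epsilon)$.}
\end{equation}

\begin{cor} \label{prescribe}
Let $l\ge0$, and let $w\le u_l$ be an integer such that
$n=p^lw-2\delta_l$ exceeds $B_{l-1}$.  Take $\epsilon=x^{n+1}$.  Then
there is $\kappa\in F$ such that
\[
g_s^{p^l}(x)=x+(\kappa+\Lambda_ls)x^{n+\delta_l+1}+\cdots.
\]
In particular, $\N_nf$ contains elements with $u_l=w$ and elements with
$u_l>w$.  All of these have the same $u_0,\dots,u_{l-1}$ as $f$.
\end{cor}

\proof We have $B_{l-1}<n\le b_l$, so $l\le J$ and $\lambda_l=\delta_l$.
Also $n\equiv b_l\pmod{p^l}$.  Proposition~\ref{rough} gives
$v(G_{ld})>n+\delta_l$ for $d\ge2$, and $G_{l1}$ is given by (\ref{lead})
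and Lemma~\ref{trace}(a). \qed \medskip

The next lemma decides when (\ref{cancel}) vanishes.  It is also the source
of the exceptions over $\F_2$.  For $p=2$, $i_0=1$, $j=1$ it agrees with
a formula computed by D'Alessandro and Szechtman \cite{ds}.

\begin{lemma} \label{boundary}
Suppose $p\mid u_j$ and $u_j\ge pu_{j-1}$.  Take $n=b_j$ and
$\epsilon=x^{n+1}$, and set $X=\kappa_j+\Lambda_js$ and
$I=pi_j+(p-1)\delta_j$.  Then $g_s^{p^j}(x)=x+Xx^{i_j+1}+\cdots$ and
\[
g_s^{p^{j+1}}(x)=x+\bigl(\Lambda_j^{p-1}X^p+\eta X^{p+1}\bigr)x^{I+1}+\cdots,
\]
where $\eta\in F$ is nonzero if and only if $u_j=pu_{j-1}$.
\end{lemma}

\proof For $j=0$ this follows from the first paragraph of the proof of
Lemma~\ref{trace}.  Let $j\ge1$ and take $f$ to be a polynomial.  By
(\ref{equiv}) we have $B_{j-1}<b_j=B_j$ and $\lambda_{j+1}=\delta_{j+1}$,
so that $I=n+\lambda_{j+1}$.  The first formula follows from
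Corollary~\ref{prescribe}.  By Proposition~\ref{rough} we have
$g_s^{p^{j+1}}(x)=x+P(X)x^{I+1}+\cdots$ for some $P\in F[X]$.

View $g_s$ as an element of $\N(F(s))$.  It has the same $i_0,\dots,i_j$
and $\Lambda_j$ as $f$, and its $\kappa_j$ is $X$.  If $P\ne0$ then $g_s$
has $J=j$, $b_{j+1}=b_j$, and $\kappa_{j+1}=P$.  If $P=0$ then $g_s$ has
$J>j$.  Since $p\mid u_j$ we have $n\equiv2i_j\pmod{p^{j+1}}$.  In both
cases (\ref{move}), (\ref{lead}), and Lemma~\ref{trace} give
\[
\Lambda_jP'(X)=\Lambda_j\left(\frac{P(X)}{X}-(X\Lambda_j)^{p-1}\right).
\]
Hence $P$ is the sum of $\Lambda_j^{p-1}X^p$ and terms whose degrees are
congruent to 1 modulo $p$.

Let $s_0\in F$ be the value of $s$ for which $X=0$.  Then
$u_j(g_{s_0})>u_j\ge pu_{j-1}$, and hence
$\lambda_{j+1}(g_{s_0})=\delta_{j+1}(g_{s_0})>\delta_{j+1}$.  It follows
from (\ref{move}) and (\ref{lead}) that $P'(0)=0$.

It remains to find the degree of $P$.  For small $\gamma>0$ we have
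$i_l(\gamma)=i_l$ for $l<j$, and
\[
i_j(\gamma)=i_j-\gamma,\qquad i_{j+1}(\gamma)=I-\gamma\deg P.
\]
If $u_j>pu_{j-1}$ then $u_j(\gamma)>pu_{j-1}$, and Lemma~\ref{polygon}
gives
\[
i_{j+1}(\gamma)\ge pi_j(\gamma)+(p-1)\delta_j=I-p\gamma.
\]
Thus $\deg P=p$.  If $u_j=pu_{j-1}$ then $u_j(\gamma)<pu_{j-1}$, and
Lemma~\ref{polygon} gives $i_{j+1}(\gamma)=(p+1)i_j(\gamma)-pi_{j-1}$.
Thus $\deg P=p+1$. \qed \medskip

For the rest of the paper we fix $m\ge1$ and set $q=p^m$,
$H=\min\{J,m\}$, and $B=B_m=b_H$.  Say that $f$ is {\em singular} if
$p\mid u_j$ and $u_j>pu_{j-1}$ for some $j<m$.  Then $j\le J$ by
(\ref{stable}), and $b_{j+1}=b_j$ by Lemma~\ref{boundary}, so $j=J=H$.
Conversely, suppose $J<m$ and $b_{J+1}=b_J$.  By Lemma~\ref{boundary} the
last factor in (\ref{cancel}) is $\eta\kappa_J^p$, so it vanishes if and
only if $f$ is singular.  Note that $f$ is singular whenever $H=0$.

We can now simplify the definition of $r(n)$.  The terms of (\ref{rdef})
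with $j>H$ are at least as large as the term with $j=H$.  If $j+1<H$ then
$u_{j+1}\ge pu_j$, so by (\ref{bdiff}) the difference $b_{j+1}-b_j$ is a
multiple of $p^j$ which is at least $(p-1)p^j$.  Hence
$\up{n-b_{j+1}}{j+1}\le\up{n-b_j}{j}$.  For nonsingular $f$ we therefore
have
\begin{equation} \label{rtwo}
r(n)=\min\{\up{n-B}{H},\,\up{n-b_{H-1}}{H-1}\}.
\end{equation}
If $f$ is singular and $J\ge1$ then $u_J\ge pu_{J-1}+p$, so (\ref{bdiff})
and (\ref{bform}) give
\begin{equation} \label{gap}
B-b_{J-1}>2p^J,\qquad B-i_{J-1}>p^J.
\end{equation}
For singular $f$ it follows that $r(n)$ is the least integer $\ge n-B$
which is divisible by $p^J$ but not by $p^{J+1}$, and that $r(n)<n-b_j$
for $j<J$.

Let $\nu(n)$ be the largest $j\le H$ such that $p^j\mid n-b_j$.  Call $n$
{\em exceptional} if $f$ is singular and $p^{J+1}\mid n-B$.  We will use
Sen's elements $t_j=\prod_{l=0}^{p^j-1}\sigma^l(x)$ from \cite{sen}.
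Since $\sigma(t_j)/t_j=f^{p^j}(x)/x$ we have
\begin{equation} \label{senel}
v((\sigma-1)t_j^w)=p^jw+i_j\quad\text{for $p\nmid w$.}
\end{equation}
By Sen's theorem these valuations are all distinct.  Every element of
$F((x))$ can be expanded in terms of 1 and the $t_j^w$.  This gives Sen's
inequality
\begin{equation} \label{senineq}
v((\sigma-1)z)\le v(z)+i_j\quad\text{if $p^{j+1}\nmid v(z)$.}
\end{equation}

\begin{prop} \label{linear}
Let $n>B$.  The minimum of $v(G_{m1})$ over all
$\epsilon\in x^{n+1}F[[x]]$ is $i_m+r(n)$.
\end{prop}

\proof Set $\nu=\nu(n)$ and $a=n-i_N$.  We will find $\epsilon_n$ of
valuation $n+1$ for which
\begin{equation} \label{layer}
\begin{aligned}
v(G_{m1})&=i_m+n-b_\nu&&\text{if $n$ is not exceptional,} \\
v(G_{m1})&\ge i_m+n-B+p^J&&\text{if $n$ is exceptional.}
\end{aligned}
\end{equation}

If $\nu=H$ we take $\epsilon_n=x^{n+1}$.  When $n$ is not exceptional,
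(\ref{layer}) follows from (\ref{lead}), (\ref{dict}), and
Lemma~\ref{trace}.  Suppose $n$ is exceptional, and set
$z=T_m(\epsilon_n/h)$.  By (\ref{chain}) and (\ref{inter}) it is enough to
show that $v(z)\ge a+\lambda_m+p^J$.  Since (\ref{cancel}) vanishes we have
$v(z)>a+\lambda_m$, and $p^J\mid a+\lambda_m$ by (\ref{bcong}) and
(\ref{dict}).  So we are done if $p^J\mid v(z)$ or $z=0$.  Otherwise
(\ref{senineq}) gives
\[
v(z)+i_{J-1}\ge v((\sigma-1)z)=v((\sigma^q-1)(\epsilon_n/h))\ge a+i_m,
\]
and the claim follows from (\ref{gap}).

If $\nu<H$ then by (\ref{dict}) we have $a=p^\nu w+i_\nu$ with
$p\nmid w$.  Set
\begin{equation} \label{xi}
\xi=ht_\nu^w,\qquad\epsilon_n=(\rho-1)\xi.
\end{equation}
Then $v(\xi)=n+1-i_\nu$, and $v(\epsilon_n)=n+1$ by (\ref{inter}) and
(\ref{senel}).  Let $\theta=f^q(x)/x-1$, which has valuation $i_m$.  Then
\[
\frac{\sigma^q(t_\nu)}{t_\nu}=\prod_{l=0}^{p^\nu-1}(1+\sigma^l\theta)
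\equiv1+T_\nu\theta\pmod{x^{2i_m}}.
\]
By Lemma~\ref{trace}(a) we have $v(T_\nu\theta)=i_m+\delta_\nu<2i_m$.
Using (\ref{inter}) we get
\begin{equation} \label{xiq}
v((\rho^q-1)\xi)=v(\xi)+i_m+\delta_\nu=i_m+n-b_\nu+1.
\end{equation}
Since $xG_{m1}=(f^q)'(\rho^q-1)\xi$, this proves (\ref{layer}).

The series $\epsilon_{n'}$ with $n'\ge n$ form a topological basis for
$x^{n+1}F[[x]]$, so it remains to minimize (\ref{layer}) over $n'\ge n$.
Suppose $f$ is nonsingular.  Since $b_0<\dots<b_H$, the minimum of
$n'-b_{\nu(n')}$ is $\min_{j\le H}\up{n-b_j}{j}=r(n)$.  Suppose $f$ is
singular.  By the description of $r(n)$ following (\ref{gap}), every
$n'\ge n$ gives a valuation of at least $i_m+r(n)$, and $n'=B+r(n)$ gives
equality. \qed \medskip

We now prove Theorem~\ref{main}, separating the cases according to the
size of $n$.

\begin{case} \label{case1}
Theorem~\ref{main} holds if $n>B$.
\end{case}

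\proof We first show that $D(g^qf^{-q})\ge i_m+r(n)$ for $g\in\N_nf$.
Suppose that $H\le1$ or $p^{H-1}\mid n-B$, and choose $\epsilon$ with
$g=g_1$.  By (\ref{rough2}) the element $g_s\in\N(F(s))$ has the same
$i_0,\dots,i_m$ as $f$.  Applying (\ref{move}) and
Proposition~\ref{linear} to $g_s$ we get
\[
v\Bigl(\sum_{d\ge1}dG_{md}s^{d-1}\Bigr)\ge i_m+r(n).
\]
Thus $v(G_{md})\ge i_m+r(n)$ whenever $p\nmid d$.  If $d$ is a positive
multiple of $p$ then $v(G_{md})\ge i_m+p(n-B)$ by (\ref{rough2}).  So it
is enough to check that $p(n-B)\ge r(n)$.  Since $p(n-B)$ is a multiple of
$p^H$, it is at least $\up{n-B}{H}$.  This suffices unless $f$ is singular
and $p^{J+1}\mid\up{n-B}{J}$.  In that case $n-B>p^J$, so
$p(n-B)>\up{n-B}{J}$, and hence $p(n-B)\ge\up{n-B}{J}+p^J=r(n)$.

Now suppose that $H\ge2$ and $p^{H-1}\nmid n-B$.  We remove the first
coefficient in which $f$ and $g$ differ by a conjugation, as in the usual
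reduction to normal form (cf.\ \cite{nrl}).  We have $\nu=\nu(n)\le H-2$,
so $u_{\nu+1}\ge pu_\nu$.  By (\ref{bform}) this gives
$n>b_{\nu+1}\ge2i_\nu$.  Let $\xi$ be as in (\ref{xi}), and for $c\in F$
set $\phi(x)=x+c\xi\in\N$.  Taylor expansion gives
\[
f^l(\phi(x))-\phi(f^l(x))=-c(f^l)'\cdot(\rho^l-1)\xi+E_l,
\]
where
\[
v(E_l)\ge D(f^l)+2(n-i_\nu)+1>D(f^l)+n+1.
\]
Set $f_1=\phi^{-1}f\phi$.  Taking $l=1$ we see that
$f_1\equiv f-c\epsilon_n\pmod{x^{n+2}}$, so we can choose $c$ such that
$g\in\N_{n+1}f_1$.  Taking $l=q$ and using (\ref{xiq}) we get
\[
D(f_1^qf^{-q})\ge i_m+n-b_\nu\ge i_m+r(n).
\]
The element $f_1$ has the same ramification numbers as $f$, and
$r(n+1)\ge r(n)$.  The lower bound now follows by descending induction on
$n$, starting from the next integer congruent to $B$ modulo $p^{H-1}$.

We next show that the bound is attained.  Take $f$ to be a polynomial and
write $r=r(n)$.  Suppose first that $f$ is singular or that
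$r=\up{n-B}{H}$.  Set $n'=B+r\ge n$ and $\epsilon=x^{n'+1}$.  Then
$v(G_{m1})=i_m+r$ by (\ref{layer}), and $v(G_{md})\ge i_m+dr$ by
(\ref{rough2}).  Hence $D(g_1^qf^{-q})=i_m+r$.

In the remaining case (\ref{rtwo}) gives
$r=\up{n-b_{H-1}}{H-1}<\up{n-B}{H}$.  Set $n'=b_{H-1}+r\ge n$ and
$\epsilon=x^{n'+1}$.  Then $r(n')=r<r(n'+1)$.  By
Proposition~\ref{linear} and linearity, every perturbation of valuation
exactly $n'+1$ has a linear term of valuation exactly $i_m+r$.  By the
lower bound over $F(s)$ we can write
\[
g_s^q(x)-f^q(x)=R(s)x^{i_m+r+1}+\cdots
\]
with $R\in sF[s]$.  For each $s_0$ in the algebraic closure of $F$, the
polynomial $g_{s_0}$ has the same $i_0,\dots,i_m$ as $f$.  So
$R'(s_0)\ne0$ by (\ref{move}), and therefore $R'$ is a nonzero constant.
Since $n'-B$ is a positive multiple of $p^{H-1}$ we have
$p(n'-B)\ge\up{n-B}{H}>r$.  By (\ref{rough2}), $R$ has no terms of degree
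divisible by $p$.  Hence $R$ is a nonzero multiple of $s$, and again
$D(g_1^qf^{-q})=i_m+r$. \qed \medskip

For the remaining cases, note that if $i_m(g)$ is not constant on $\N_nf$
then its minimum is $\Delta_m(f,n)$.  This is because
$D(g_1^qg_2^{-q})\ge\min\{i_m(g_1),i_m(g_2)\}$ for all $g_1,g_2\in\N$,
with equality when the two ramification numbers differ.

\begin{case} \label{case2}
Theorem~\ref{main} holds if $n\le B$, except possibly when $F=\F_2$,
$j<m$, and $u^*\in\{1,2u_{j-1}\}$.
\end{case}

\proof Here $j$ is the least index with $n\le b_j$.  Thus
$B_{j-1}<n\le b_j$ and $\lambda_j=\delta_j$.  Let $g\in\N_nf$.  By
Proposition~\ref{rough} we have $i_l(g)=i_l$ for $l<j$, and
$i_j(g)\ge n+\delta_j$.  Since $u_j(g)$ is an integer it follows that
$u_j(g)\ge u^*$.  By (\ref{U}) and induction we get
$u_{l+1}(g)-u_l(g)\ge e^*$ for all $l\ge j$.  Therefore $i_m(g)$ is at
least the right side of (\ref{nonlin}), and it is strictly larger if
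$u_j(g)>u^*$.  Corollary~\ref{prescribe} supplies elements of $\N_nf$ with
$u_j>u^*$, and also an element $g$ with $u_j(g)=u^*$.  It remains to
modify $g$ inside $\N_nf$, keeping $u_j(g)=u^*$, so that
\begin{equation} \label{goal}
u_{l+1}(g)-u_l(g)=e^*\quad\text{for $j\le l<m$.}
\end{equation}
We may assume $j<m$.  By Lemma~\ref{ram} and (\ref{stable}), once
$u_l<pu_{l-1}$ all later increments are equal to $u_l-u_{l-1}$.  So if
$u^*<pu_{j-1}$ then (\ref{goal}) holds already.

Suppose $u^*\ge pu_{j-1}$, so that $e^*=\lceil\frac{p-1}{p}u^*\rceil$.  If
$p\nmid u^*$ then $u^*+e^*>(2-\frac1p)u^*$.  By (\ref{bdiff}) we may apply
Corollary~\ref{prescribe} to $g$ with $l=j+1$ and $w=u^*+e^*$, and so
arrange that $u_{j+1}(g)=u^*+e^*$.  If $p\mid u^*$ then by
Lemma~\ref{boundary} we can achieve the same thing, provided that there is
$X\in F^\times$ with $\Lambda_j^{p-1}+\eta X\ne0$.  Such an $X$ exists
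unless $F=\F_2$ and $u^*=2u_{j-1}$.

We have $u^*+e^*<pu^*$, and hence (\ref{goal}), unless $p=2$ and $u^*=1$.
In that case $j=0$, $F\ne\F_2$, and we have arranged that $u_0(g)=1$ and
$u_1(g)=2$.  Applying Lemma~\ref{boundary} at the index 1 we can make
$u_2(g)=3$.  Since $3<2\cdot2$, this gives (\ref{goal}). \qed

\begin{case} \label{case3}
Theorem~\ref{main} holds if $n\le B$, $F=\F_2$, $j<m$, and
$u^*\in\{1,2u_{j-1}\}$.
\end{case}

\proof Suppose first that $u^*=2U$, where $U=u_{j-1}$.  Then $e^*=U$.  The
elements $g\in\N_nf$ are of two kinds, and both kinds occur by
Corollary~\ref{prescribe}.

Those of the first kind have $u_j(g)\ge2U+1$.  By (\ref{U}) they satisfy
$u_l(g)-u_{l-1}(g)\ge U+1$ for all $l\ge j$.  The construction of
Case~\ref{case2}, with $2U+1$ in place of $u^*$, gives an element for
which all of these are equalities.

Those of the second kind have $u_j(g)=2U$.  For these the constants
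$\kappa_j$, $\Lambda_j$, and $\eta$ of Lemma~\ref{boundary} are all equal
to 1.  The coefficient of $x^{I+1}$ in $g^{2^{j+1}}$ therefore vanishes,
so $u_{j+1}(g)\ge3U+1$.  By Corollary~\ref{prescribe} equality occurs for
some $g$.  By (\ref{U}) all later increments are at least $U+1$.  If
$U\ge2$ and $u_{j+1}(g)=3U+1$ then they are equal to $U+1$, since
$3U+1<4U$.

So for $U\ge2$ the minimum of $i_m$ is given by (\ref{nonlin}) with $U+1$
in place of $e^*$, and elements of the first kind have larger $i_m$.  Here
$n>b_{j-1}\ge2$, so $n\ge3$.

The case $U=1$ occurs exactly when $i_0=1$ and $n=2$.  The least value of
$i_m$ for elements of the first kind is then $2^{m+2}-3$.  Elements of the
second kind have $u_1=2$ and $u_2\ge4$, so their least value of $i_2$ is
$11<13$.  Applying the two preceding descriptions to them at the index 2,
with $U=2$, we get $u_l-u_{l-1}\ge3$ for $l\ge3$.  So for $m\ge3$ they
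satisfy
\[
i_m\ge3\cdot2^{m+1}-13>2^{m+2}-3.
\]
This gives the values stated in (c), and shows that $i_m$ is not constant.

Finally, suppose $u^*=1$, so that $n=1$ and $\N_nf=\N$.  The least value
of $i_m$ on $\N_2$ is $2^{m+1}$, by Case~\ref{case2}.  For $m\ge2$ we have
just seen that elements of depth 1 have $i_m>2^{m+1}$, so
$\Delta_m(f,1)=2^{m+1}$.  For $m=1$ the least value of $i_1$ on elements
of depth 1 is 3, by Case~\ref{case2} with $n=2$.  This agrees with
(\ref{nonlin}). \qed \medskip

Cases \ref{case1}, \ref{case2}, and \ref{case3} cover every possibility,
so the proof of Theorem~\ref{main} is complete.

\end{document}
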